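\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\lras}{\stackrel{*}{\leftrightarrow}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title[A short derivation of the critical exponents at $q=4$]{A short derivation of the critical exponents of the planar random-cluster model with cluster-weight $q=4$}
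\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Chen, Duminil-Copin, He, Jacopin, Krachun, Manolescu and Xia that the one-arm, two-arm and influence exponents of the critical random-cluster model at $q=4$ are $1/8$, $1/2$ and $1/2$. Starting from the same Gaussian Free Field limit, we compute one four-point connection probability. A lower bound on the volume of crossing clusters and the FKG inequality then replace the arm-gluing and flower-domain constructions of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Coulomb gas method \cite{Nie82} predicts the critical exponents of a planar lattice model by mapping it to a height function and treating the latter as a Gaussian Free Field (GFF). For the random-cluster model, the map is the Baxter--Kelland--Wu correspondence \cite{BKW76} with the six-vertex model. The convergence to the GFF was proved by Duminil-Copin, Kozlowski, Lammers and Manolescu \cite{DKLM26}. From it, Chen, Duminil-Copin, He, Jacopin, Krachun, Manolescu and Xia \cite{CDH26} derived the critical exponents at cluster-weight $q=4$.

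The Gaussian computations in \cite{CDH26} are brief. The work lies in converting them into estimates on percolation events. This is hardest for the influence of boundary conditions on an edge, which is a difference of two probabilities. The purpose of this paper is to simplify that conversion.

\subsection{Main results for the random-cluster model}
Let $G$ be a finite subgraph of $\Z^2$, and let $\xi$ be a boundary condition, that is, a partition of the boundary vertices of $G$. The random-cluster measure with $q=4$, at its critical point $p_c=2/3$ \cite{BD12}, is given by
\[
\phi_G^\xi[\omega]\ \propto\ 2^{|\omega|}\,4^{k(\omega^\xi)},\qquad \omega\in\{0,1\}^{E(G)}.
\]
Here $|\omega|$ counts the open edges, and $k(\omega^\xi)$ counts the clusters after each class of $\xi$ is identified to a point. The superscripts $0$ and $1$ stand for free and wired boundary conditions. There is a unique infinite-volume measure $\phi$, under which all clusters are finite \cite{DST17}. The dual configuration $\omega^*$ on $(\Z^2)^*=\Z^2+(\frac12,\frac12)$ has the law of a translate of $\omega$. We write $\lra$ and $\lras$ for connections in $\omega$ and $\omega^*$.

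With $\La_N=[-N,N]^2$ and $e$ an edge incident to the origin, set
\begin{gather*}
\pi_1(N):=\phi[0\lra\partial\La_N],\qquad
\pi_2(N):=\phi\big[0\lra\partial\La_N,\ (\tfrac12,\tfrac12)\lras\La_N^c\big],\\
\Delta(N):=\phi^1_{\La_N}[\omega_e]-\phi^0_{\La_N}[\omega_e].
\end{gather*}
We prove the following result, which is \cite[Theorem 1.2]{CDH26}.

\begin{theorem}\label{thm:main}
As $N\to\infty$,
\[
\pi_1(N)=N^{-1/8+o(1)},\qquad \pi_2(N)=N^{-1/2+o(1)},\qquad \Delta(N)=N^{-1/2+o(1)}.
\]
\end{theorem}

As in \cite{CDH26}, the scaling relations of \cite{DM22} turn Theorem~\ref{thm:main} into the thermodynamic exponents $\alpha=\nu=2/3$, $\beta=1/12$, $\gamma=7/6$, $\eta=1/4$ and $\delta=1/\zeta=15$. That step, and the transfer to the four-state Potts model, are unchanged.

Our proof goes through one formula. Let $z_1,\dots,z_4\in\R^2$ be distinct, and set
\[
X:=|z_1-z_3||z_2-z_4|,\qquad Y:=|z_1-z_4||z_2-z_3|,\qquad Z:=|z_1-z_2||z_3-z_4|.
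\]
Let $x_1,x_2$ be vertices of $\Z^2$ nearest to $Nz_1,Nz_2$, and let $x_3,x_4$ be vertices of $(\Z^2)^*$ nearest to $Nz_3,Nz_4$.

\begin{theorem}[Four-point formula]\label{thm:four}
As $N\to\infty$,
\[
Q_N:=\frac{\phi[x_1\lra x_2,\ x_3\lras x_4]}{\phi[x_1\lra x_2]\,\phi[x_3\lras x_4]}
\ \longrightarrow\ Q:=\frac{\sqrt X+\sqrt Y-\sqrt Z}{2(XY)^{1/4}}.
\]
\end{theorem}

When $z_1$ approaches $z_3$, the decay of $Q$ gives the two-arm exponent. When $z_1$ approaches $z_2$, the decay of $1-Q$ gives the influence exponent. The one-arm exponent comes out of the proof of the formula.

\subsection{Relation to earlier work}
Our external inputs, listed in Section~\ref{sec:prelim}, are among those of \cite{CDH26}. They are the full-plane GFF limit and qualitative facts about the critical phase that hold for every $q\in(1,4]$. We use no statement proved in \cite{CDH26}, but we take several ideas from it: testing the height function against smeared charges $\pm\pi/2$, factoring out the small scales, the dyadic decomposition of Section~\ref{sec:Dlower}, and the telescoping in Lemma~\ref{lem:telescope}. Theorem~\ref{thm:four} is a primal--dual companion of the multi-point formula of Chen and Xia \cite{CX26}, whose proof relies on the lemmas of \cite{CDH26}.

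The simplifications are the following.
\begin{itemize}
\item We treat the real and imaginary parts of $e^{i\pi h/2}$ separately, where $h$ is the height function. Each point then carries a fixed colour, and one direct monotone coupling handles the small scales. We need no classification of loops, no count of small loops and no incipient infinite cluster measure.
\item One volume estimate (Lemma~\ref{lem:volume}) yields the upper bounds on both $\pi_2$ and $\Delta$. No separation of arms is used beyond the quoted quasi-multiplicativity.
\item For $\Delta$, we truncate the number of connected pairs and apply the FKG inequality. This removes the flower domains, the boosting boundary conditions and the coupling lemmas of \cite[Section 6]{CDH26}.
\end{itemize}
These tools have classical sources. The spin representation of the six-vertex model appears in \cite{Lis21,GP23}. The coupling follows Kesten \cite{Kes86} and Garban, Pete and Schramm \cite{GPS13}. Volume bounds for spanning clusters of Bernoulli percolation are due to J\'arai \cite{Jar03}. The comparison of covariances through the FKG inequality is Newman's \cite{New80}.

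The loops of the model are now known to converge to CLE(4) \cite{ADHLM26}, and Pei \cite{Pei26} derives the influence exponent for $1<q<4$ from convergence to CLE. Such arguments start from a stronger input, which we do not use.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} states the inputs and Section~\ref{sec:four} proves Theorem~\ref{thm:four}. Sections~\ref{sec:one}, \ref{sec:two} and~\ref{sec:Delta} prove scale-to-scale estimates for $\pi_1$, $\pi_2$ and $\Delta$ (Propositions~\ref{prop:one}, \ref{prop:two} and~\ref{prop:Delta}). By Lemma~\ref{lem:telescope}, these imply Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Set $\La_r(x):=x+\La_r$ and $\Ann(r,R):=\{x: r\le\|x\|_\infty\le R\}$. Radii are rounded down to integers, and sets are identified with the subgraphs they induce. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants. The constants $c,C>0$ may change from line to line.

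We freely use the FKG inequality, the spatial Markov property and the comparison between boundary conditions \cite{Gri06}. A circuit is a simple cycle. For a circuit $\gamma$, let $\phi^1_\gamma$ be the measure on the edges it encloses, with all vertices of $\gamma$ wired. This is the law of these edges given that $\gamma$ is open and given the edges outside $\gamma$.

\subsection{Qualitative properties of the critical phase}

\begin{proposition}[RSW and mixing {\cite[Theorems 3 and 5]{DST17}}]\label{prop:RSW}
For every $\rho\ge1$ there is $c>0$ such that a $\rho n\times n$ rectangle is crossed in the long direction with probability at least $c$, under any $\phi^\xi_G$ with $G$ containing its $n$-neighbourhood. Moreover, uniformly in $r\ge1$, in $\xi$ and in events $A$ depending on the edges of $\La_r$,
\begin{equation}\label{eq:mix}
\phi^\xi_{\La_{2r}}[A]\asymp\phi[A].
\end{equation}
\end{proposition}

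We use three standard consequences. First, $\phi[A\cap B]\asymp\phi[A]\phi[B]$ if $A$ is as above and $B$ depends on the edges outside $\La_{2r}$; we refer to this too as \eqref{eq:mix}. Second, under any boundary condition on $\La_R$, the probability that no open circuit in $\La_R$ surrounds $\La_r$ is $O((r/R)^c)$. Third,
\begin{equation}\label{eq:2pt}
\phi[x\lra y]\asymp\pi_1(|x-y|)^2\qquad\text{for }x\ne y.
\end{equation}

For $1\le r<R$, let $\mathcal H_r$ be the event that $\La_r$ is crossed horizontally, and set
\begin{gather*}
\pi_1(r,R):=\phi[\La_r\lra\partial\La_R],\qquad
\pi_2(r,R):=\phi[\La_r\lra\partial\La_R,\ \La_r\lras\La_R^c],\\
\Delta(r,R):=\phi^1_{\La_R}[\mathcal H_r]-\phi^0_{\La_R}[\mathcal H_r].
\end{gather*}
Let $\pi_4(r,R)$ be the probability that two distinct clusters of $\omega|_{\Ann(r,R)}$ cross $\Ann(r,R)$.

\begin{proposition}[Quasi-multiplicativity]\label{prop:QM}
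For $\upsilon\in\{\pi_1,\pi_2,\Delta\}$ and $1\le r<R$,
\[
(r/R)^C\lesssim\upsilon(r,R)\asymp\upsilon(R)/\upsilon(r).
\]
\end{proposition}

For alternating arm events, see \cite{DMT21,DM22} and also \cite{GMM26}. For $\Delta$, see \cite[Theorem 1.6(ii) and (iv)]{DM22}. It follows that multiplying a radius by a bounded factor changes these quantities by a bounded factor, and that $\upsilon(R)\lesssim\upsilon(r)$. We use this without comment.

\begin{proposition}[Mixing rate {\cite[Theorem 1.6(iv) and (v)]{DM22}}]\label{prop:rate}
Let $1\le r\le R/2$. If $U,V\ge0$ are bounded functions of the edges in $\La_r$ and outside $\La_R$, respectively, then
\begin{equation}\label{eq:rate}
|\Cov(U,V)|\lesssim\Delta(r,R)\,\phi[U]\,\phi[V].
\end{equation}
Moreover,
\begin{equation}\label{eq:pi4}
\pi_4(r,R)\lesssim(r/R)^c\,\Delta(r,R).
\end{equation}
\end{proposition}

In \cite{DM22}, \eqref{eq:rate} is stated for events; it extends to functions by integrating over level sets. The bound \eqref{eq:pi4} is item (iv) there, combined with the quasi-multiplicativity of $\pi_4$.

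\subsection{Loops, spins and heights}
Let $\V:=\Z^2\cup(\Z^2)^*$, the set of centres of the faces of the medial lattice. Give every primal and every dual cluster an independent uniform sign, and let $\sigma_x$ be the sign of the cluster of $x\in\V$. Write $\E$ for the expectation over $\omega$ and $\sigma$. Define $h:\V\to\Z$, up to a global multiple of $4$, by
\[
e^{i\pi h(x)/2}=\sigma_x,\qquad e^{i\pi h(y)/2}=i\sigma_y,\qquad h(y)-h(x)=\sigma_x\sigma_y,
\]
for $x\in\Z^2$ and $y\in(\Z^2)^*$ at distance $1/\sqrt2$. Extend $h$ to be constant on each medial face.

The interfaces between primal and dual clusters are loops, which we draw as disjoint simple curves. Each loop is the outer boundary of exactly one cluster. Hence $h$ is constant on clusters and, given $\omega$, its jumps across distinct loops are independent uniform signs. For a finitely supported signed measure $\mu$ on $\V$, let $\mu(\ell)$ be the mass enclosed by the loop $\ell$. If $\mu$ has total mass zero, then
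\begin{equation}\label{eq:cos}
\E\Big[\exp\Big(i\sum_y\mu(y)h(y)\Big)\,\Big|\,\omega\Big]=\prod_\ell\cos\mu(\ell).
\end{equation}

By the Baxter--Kelland--Wu correspondence \cite{BKW76,Lis21}, $h$ is the height function of the full-plane six-vertex model with weights $(1,1,2)$. It converges to the GFF with covariance $-\pi^{-2}\log|z-z'|$. We only need the following form of this result.

\begin{theorem}[{\cite[Theorem 2.8]{DKLM26}}]\label{thm:GFF}
For every smooth, compactly supported $F:\R^2\to\R$ with zero integral,
\[
\lim_{N\to\infty}\E\Big[\exp\Big(i\int F(z)h(Nz)\d z\Big)\Big]=\exp\Big(\frac1{2\pi^2}\iint F(z)F(z')\log|z-z'|\d z\d z'\Big).
\]
\end{theorem}

\subsection{From scale-to-scale estimates to exponents}

\begin{lemma}\label{lem:telescope}
Let $\upsilon\in\{\pi_1,\pi_2,\Delta\}$. Suppose that $\upsilon(n,Kn)\asymp K^{-\alpha}$ for all large integers $K$ and all $n\ge n_0(K)$, with constants independent of $K$ and $n$. Then for every $\eta>0$ and $1\le r\le R$,
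\[
(r/R)^{\alpha+\eta}\lesssim\upsilon(R)/\upsilon(r)\lesssim(r/R)^{\alpha-\eta},
\]
with constants depending on $\eta$. In particular, $\upsilon(N)=N^{-\alpha+o(1)}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:QM}, we may fix $K$ so large that $K^{-\alpha-\eta}\le\upsilon(K^{j+1})/\upsilon(K^j)\le K^{-\alpha+\eta}$ for all but finitely many $j$. Multiply these inequalities. The exceptional values of $j$, and rounding $r$ and $R$ to powers of $K$, cost a bounded factor.
\end{proof}

\section{The four-point formula}\label{sec:four}

In this section $z_1,\dots,z_4$ are fixed, and constants may depend on them. Estimates are meant for $\eps>0$ small enough and $N\ge N_0(\eps)$. Since the signs of distinct clusters are independent,
\begin{equation}\label{eq:Qspin}
Q_N=\frac{\E[\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}]}{\E[\sigma_{x_1}\sigma_{x_2}]\,\E[\sigma_{x_3}\sigma_{x_4}]}.
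\end{equation}
We compute this ratio for smeared spins, and then show that smearing only multiplies each spin by a constant.

\subsection{Smeared spins}
Fix a smooth radial probability density $\varrho$ that is positive in the open unit disc and zero outside it. Put $\varrho_j:=\eps^{-2}\varrho((\cdot-z_j)/\eps)$ and
\[
H_j:=\frac\pi2\int\varrho_j(z)h(Nz)\d z=\frac\pi2\sum_{y\in\V}\mu_j(y)h(y),
\]
where $\mu_j$ is the probability measure on $\V$ induced by $\varrho_j$. The \emph{smeared spins} are
\[
S_1:=\cos H_1,\qquad S_2:=\cos H_2,\qquad S_3:=\sin H_3,\qquad S_4:=\sin H_4.
\]
Set $m:=2\eps N$ and $M:=\sqrt\eps N$. Then $S_j$ is a function of the spins in $\La_m(x_j)$. Flipping all primal spins in this box turns $h$ into $2-h$ there, and flipping all dual spins turns it into $-h$. So $S_j$ changes sign when the spins of the same type (primal or dual) as $x_j$ are flipped.

\begin{lemma}\label{lem:gauss}
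For fixed small $\eps$,
\[
\lim_{N\to\infty}\E[S_1S_2]\asymp\eps^{1/4}
\qquad\text{and}\qquad
\lim_{N\to\infty}\frac{\E[S_1S_2S_3S_4]}{\E[S_1S_2]\,\E[S_3S_4]}=Q.
\]
\end{lemma}

\begin{proof}
For $\tau\in\{-1,0,1\}^4$, let $\Psi_\tau:=\exp(i\sum_j\tau_jH_j)$. Define $a>0$ by $\log a=\iint\varrho(z)\varrho(z')\log|z-z'|\d z\d z'$. If $\sum_j\tau_j=0$, then Theorem~\ref{thm:GFF} and the mean value property of the logarithm give
\[
\lim_{N\to\infty}\E[\Psi_\tau]=\prod_j(a\eps)^{\tau_j^2/8}\prod_{j<k}|z_j-z_k|^{\tau_j\tau_k/4}.
\]

If $\sum_j\tau_j\ne0$, the limit is $0$. To see this, let $\Psi^{(t)}$ be $\Psi_\tau$ with all points translated by $(t,0)$, for $t\in\Z$. These variables have the same mean, so
\[
|\E[\Psi_\tau]|^2\le\E\Big[\Big|\frac1T\sum_{t=1}^T\Psi^{(t)}\Big|^2\Big]=\frac1{T^2}\sum_{s,t=1}^T\E\big[\Psi^{(t)}\overline{\Psi^{(s)}}\big].
\]
Theorem~\ref{thm:GFF} applies to each term, and the limit is $O(|t-s|^{-1/4})$ for $t\ne s$. Let $N\to\infty$ and then $T\to\infty$.

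Now expand the sines and cosines in exponentials and keep the terms with $\sum_j\tau_j=0$. This gives $\E[S_1S_2]\to\frac12(a\eps/|z_1-z_2|)^{1/4}$, $\E[S_3S_4]\to\frac12(a\eps/|z_3-z_4|)^{1/4}$ and
\[
\E[S_1S_2S_3S_4]\to\frac{(a\eps)^{1/2}}8\Big[\Big(\frac X{YZ}\Big)^{1/4}+\Big(\frac Y{XZ}\Big)^{1/4}-\Big(\frac Z{XY}\Big)^{1/4}\Big].\qedhere
\]
\end{proof}

\subsection{A smeared spin inside a circuit}
Fix $j$ and a circuit $\gamma$ of the type of $x_j$ surrounding $\La_m(x_j)$. By self-duality we may describe the primal case. Suppose that $\gamma$ is open, and write $\sigma_\gamma$ for its spin. Condition on the edges and spins on and outside $\gamma$. Averaging over the jumps of $h$ as in \eqref{eq:cos}, we find that $S_j$ and $\sigma_{x_j}$ have conditional expectations $\sigma_\gamma u_j(\gamma)$ and $\sigma_\gamma v_j(\gamma)$, where
\[
u_j(\gamma):=\phi^1_\gamma[W_\gamma],\qquad
W_\gamma:=\prod_{\ell\text{ inside }\gamma}\cos\big(\tfrac\pi2\mu_j(\ell)\big)\in[0,1],\qquad
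v_j(\gamma):=\phi^1_\gamma[x_j\lra\gamma].
\]

\begin{lemma}\label{lem:ratio}
There is $\kappa_j=\kappa_j(\eps,N)\asymp1/\pi_1(m)$ such that, uniformly over circuits $\gamma$ surrounding $\La_M(x_j)$,
\[
u_j(\gamma)=(1+O(\eps^c))\,\kappa_j\,v_j(\gamma).
\]
\end{lemma}

\begin{proof}
Translate $x_j$ to the origin and drop the index $j$. Let
\[
w(\gamma):=\phi^1_\gamma[\La_m\lra\gamma],\qquad\nu_\gamma:=\phi^1_\gamma[\,\cdot\mid\La_m\lra\gamma].
\]
If $\La_m$ is not connected to $\gamma$, some loop has $\mu(\ell)=1$, and so $W_\gamma=0$. Therefore
\[
u(\gamma)/w(\gamma)=\nu_\gamma[W_\gamma],\qquad v(\gamma)/w(\gamma)=\nu_\gamma[0\lra\gamma].
\]
The conditioning in $\nu_\gamma$ does not involve the edges of $\La_m$. So \eqref{eq:mix} gives, for any circuit $\gamma$ surrounding $\La_m$,
\begin{equation}\label{eq:inner}
\nu_\gamma[0\lra\gamma\mid\text{edges not in }\La_m]\lesssim\pi_1(m).
\end{equation}

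\emph{Step 1: the two ratios hardly depend on $\gamma$.}
Sample $\omega^0\sim\phi^0_{\La_M}$ and $\omega\sim\nu_\gamma$ edge by edge, using the same uniform variable for both at each step. Choose the edges so as to explore the dual cluster of the outer face of $\La_M$ in $\omega^0$. Stop when this cluster is exhausted, or when it reaches a face touching $\La_m$. The second case is called failure and has probability $O((m/M)^c)$. No edge of $\La_m$ is revealed.

The measure $\nu_\gamma$ is $\phi^1_\gamma$ conditioned on an increasing event. By induction, the FKG inequality and the comparison between boundary conditions, $\omega\ge\omega^0$ on all revealed edges.

If there is no failure, we have revealed a circuit $\Gamma$ around $\La_m$ that is open in $\omega^0$, hence in $\omega$, and no edge inside $\Gamma$. The event $\La_m\lra\gamma$ then splits into $\La_m\lra\Gamma$ and $\Gamma\lra\gamma$. So $\omega$ has law $\nu_\Gamma$ inside $\Gamma$. Moreover $W_\gamma=W_\Gamma$, and $0\lra\gamma$ if and only if $0\lra\Gamma$.

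The law of $\Gamma$ does not depend on $\gamma$. Using $W_\gamma\le1$ and \eqref{eq:inner} in case of failure, we obtain
\[
\nu_\gamma[W_\gamma]=\bar u+O(\eps^c),\qquad\nu_\gamma[0\lra\gamma]=\bar v+O(\eps^c\pi_1(m)),
\]
where $\bar u\le1$ and $\bar v\lesssim\pi_1(m)$ do not depend on $\gamma$. The lemma follows with $\kappa=\bar u/\bar v$ once we show that $u\gtrsim w$ and $v\gtrsim\pi_1(m)w$.

\emph{Step 2: lower bounds.}
If $\La_m\lra\gamma$, $0\lra\partial\La_{2m}$, and an open circuit in $\La_{2m}$ surrounds $\La_m$, then $0\lra\gamma$. So $v\gtrsim\pi_1(m)w$ by FKG, RSW and \eqref{eq:mix}.

For $u$, let $\Gamma'$ be the innermost open circuit in $\La_{2m}$ surrounding $\La_m$. Set $W':=W_{\Gamma'}$ if it exists, and $W':=0$ otherwise. Given $\Gamma'$ and the edges inside it, the other edges have the same law as if all edges inside were open. By FKG, the event $\Gamma'\lra\gamma$ has conditional probability at least $w(\gamma)$, and on it $W_\gamma=W'$. Hence
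\[
u(\gamma)\ge w(\gamma)\,\phi^1_\gamma[W']\gtrsim w(\gamma)\,\phi[W'],
\]
by \eqref{eq:mix}. It remains to show that $\phi[W']\gtrsim1$.

Let $E$ be the event that $\Gamma'$ exists and that $[-2m,2m]\times[-m/8,m/8]$ is crossed horizontally. By RSW, $\phi[E]\ge c_0>0$. On $E$, the crossing is connected to $\Gamma'$, so each loop inside $\Gamma'$ encloses a region lying entirely above or entirely below the crossing. Thus $\mu(\ell)\le1-c_1$ for these loops, where $c_1>0$ depends only on $\varrho$.

Let $\mu'$ be defined like $\mu$, with $z_j+(10\eps,0)$ in place of $z_j$. It gives no mass to $\La_{2m}$. For $0<\theta<\pi/2$, consider the product over all loops
\[
P:=\prod_\ell\cos\big(\theta(\mu(\ell)-\mu'(\ell))\big)\in[0,1].
\]
By \eqref{eq:cos} and Theorem~\ref{thm:GFF}, $\phi[P]\to(a/10)^{\theta^2/\pi^2}$. Fix $\theta$ so that this limit exceeds $1-c_0/4$. Markov's inequality then gives $\phi[P<1/2]\le c_0/2$ for large $N$. Choose $C$ such that $\cos(\pi t/2)\ge\cos(\theta t)^C$ for all $0\le t\le1-c_1$. On $E$ we have $W'\ge P^C$, and therefore $\phi[W']\ge2^{-C}c_0/2$.
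\end{proof}

\subsection{Removing the smearing}

\begin{lemma}\label{lem:replace}
For $I$ equal to $\{1,2\}$, $\{3,4\}$ or $\{1,2,3,4\}$,
\[
\E\Big[\prod_{j\in I}S_j\Big]=\Big(\prod_{j\in I}\kappa_j\Big)\Big(\E\Big[\prod_{j\in I}\sigma_{x_j}\Big]+O\big(\eps^c\pi_1(N)^{|I|}\big)\Big).
\]
\end{lemma}

\begin{proof}
All products are over $j\in I$. Let $\rho:=\frac N{10}\min_{j\ne k}|z_j-z_k|$, so that the boxes $\La_{2\rho}(x_j)$ are disjoint. In this proof, paths and circuits in the $j$th box are of the type of $x_j$. Let $G_j$ be the event that an open circuit in $\La_\rho(x_j)$ surrounds $\La_M(x_j)$, and let $\Gamma_j$ be the outermost one. Set $G:=\bigcap_jG_j$. By RSW, $\phi[G_j^c]\lesssim\eps^c$.

We first show that $G^c$ is negligible. Let $A_j$ be the event that $\La_m(x_j)$ is connected to $\partial\La_\rho(x_j)$. If $A_j$ fails, flip the clusters of the type of $x_j$ that meet $\La_m(x_j)$. This changes the sign of $S_j$ and leaves the other factors unchanged. Hence $|\E[\prod S_j\mid\omega]|\le\prod\one_{A_j}$. By FKG, $\phi[A_j\cap G_j^c]\le\phi[A_j]\phi[G_j^c]$, so \eqref{eq:mix} yields
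\[
\Big|\E\Big[\one_{G^c}\prod S_j\Big]\Big|\lesssim\eps^c\pi_1(m,N)^{|I|}\asymp\eps^c\pi_1(N)^{|I|}\prod\kappa_j.
\]
The same argument with arms starting at the $x_j$ gives $\E[\one_{G^c}\prod\sigma_{x_j}]=O(\eps^c\pi_1(N)^{|I|})$ and $\E[\one_G\prod\sigma_{x_j}]=O(\pi_1(N)^{|I|})$.

On $G$, condition on the circuits $\Gamma_j$ and on the edges and spins on and outside them. Their interiors are then independent, so
\[
\E\Big[\one_G\prod S_j\Big]=\E\Big[\one_G\prod\sigma_{\Gamma_j}u_j(\Gamma_j)\Big],\qquad
\E\Big[\one_G\prod\sigma_{x_j}\Big]=\E\Big[\one_G\prod\sigma_{\Gamma_j}v_j(\Gamma_j)\Big].
\]
The conditional expectation $\E[\prod\sigma_{\Gamma_j}\mid\omega]$ is $0$ or $1$, so there are no cancellations. By Lemma~\ref{lem:ratio}, the first quantity is $(1+O(\eps^c))\prod\kappa_j$ times the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By \eqref{eq:2pt}, both factors in the denominator of \eqref{eq:Qspin} are of order $\pi_1(N)^2$. By FKG, $0\le Q_N\le1$. The constants $\kappa_j$ cancel in the ratio of Lemma~\ref{lem:gauss}, which therefore equals $Q_N+O(\eps^c)$ by Lemma~\ref{lem:replace}. Let $N\to\infty$ and then $\eps\to0$.
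\end{proof}

Since $0\le Q_N\le1$, dominated convergence allows us to average Theorem~\ref{thm:four} over points $z_j$ in fixed annuli. For such averages we will use the bounds
\begin{equation}\label{eq:Qbounds}
Q\le(X/Y)^{1/4}\qquad\text{and}\qquad1-Q\le\frac{\sqrt Z}{2(XY)^{1/4}}.
\end{equation}
The first follows from Ptolemy's inequality $Y\le X+Z$, and the second from $\sqrt X+\sqrt Y\ge2(XY)^{1/4}$.

\section{The one-arm exponent and the volume of crossing clusters}\label{sec:one}

In Propositions~\ref{prop:one}, \ref{prop:two} and~\ref{prop:Delta}, $K$ is a large integer, $n\ge n_0(K)$ and $N:=Kn$. Constants depend on neither $K$ nor $n$.

\begin{proposition}\label{prop:one}
We have $\pi_1(n,N)\asymp K^{-1/8}$.
\end{proposition}

\begin{proof}
Fix any four distinct points and take $\eps=1/K$, so that $m=2n$. By Lemma~\ref{lem:gauss}, Lemma~\ref{lem:replace} and \eqref{eq:2pt},
\[
K^{-1/4}\asymp\E[S_1S_2]\asymp\kappa_1\kappa_2\,\pi_1(N)^2\asymp\pi_1(n,N)^2.\qedhere
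\]
\end{proof}

To pass from points to macroscopic events, we need to know that crossing clusters contain many points. Set
\[
\vol(n):=n^2\pi_1(n),\qquad\sA_n:=\Ann(n,3n),\qquad\sA_n^*:=\sA_n+(\tfrac12,\tfrac12).
\]
Let $T_n=T_n(\lambda)$ be the event that every cluster of $\omega|_{\sA_n}$ crossing $\sA_n$ has at least $\lambda\vol(n)$ vertices. Let $T_n^*$ be the same event for $\omega^*$ in $\sA_n^*$.

\begin{lemma}\label{lem:volume}
For every $\eta>0$ there is $\lambda>0$ such that $\phi[T_n]=\phi[T_n^*]\ge1-\eta$ for all large $n$.
\end{lemma}

\begin{proof}
\emph{Step 1: one box.}
Let $\sS$ be a set of at least $s^2$ vertices of $\La_s$. We claim that the following has $\phi^0_{\La_{4s}}$-probability at least $c$:
\begin{equation}\label{eq:trial}
\begin{gathered}
\text{an open circuit in $\La_{2s}$ surrounds $\La_s$ and is connected}\\
\text{in $\La_{2s}$ to at least $c\,\vol(s)$ vertices of $\sS$.}
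\end{gathered}
\end{equation}
By \eqref{eq:mix} we may work under $\phi$. Let $\mathcal N$ be the number of $y\in\sS$ with $y\lra\partial\La_{2s}$ if some open circuit in $\La_{2s}$ surrounds $\La_s$, and let $\mathcal N=0$ otherwise. By FKG and RSW, $\phi[\mathcal N]\gtrsim\vol(s)$. The counted vertices are all connected to the circuit, hence to each other. Proposition~\ref{prop:one} and Lemma~\ref{lem:telescope} give $\pi_1(k)\lesssim(s/k)^{1/4}\pi_1(s)$ for $k\le2s$. So, by \eqref{eq:2pt},
\[
\phi[\mathcal N^2]\le\sum_{y,y'\in\La_s}\phi[y\lra y']\lesssim s^2\sum_{k=1}^{2s}k\,\pi_1(k)^2\lesssim\vol(s)^2.
\]
The claim follows from the Paley--Zygmund inequality.

\emph{Step 2: lowest crossings.}
A path crossing $\sA_n$ crosses, in the short direction, one of the four rotations of $\sR:=[n,2n]\times[-2n,2n]$. So it suffices to treat the horizontal crossings of $\sR$. For a simple path $\gamma$ crossing $\sR$, let $L_\gamma$ be the event that $\gamma$ is open and is the lowest crossing in its cluster of $\omega|_\sR$. This event depends only on the edges of $\sR$ on or below $\gamma$. Indeed, a connection from a lower crossing to $\gamma$ can be stopped when it first hits $\gamma$.

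Let $B$ be a rectangle in the strip $[n,2n]\times\R$, and let $B^+$ be the set of its edges above $\gamma$. We have the following domination.
\begin{equation}\label{eq:dom}
\begin{gathered}
\text{Given $L_\gamma$ and all edges not in $B^+$, the configuration}\\
\text{on $B^+$ dominates the restriction of $\phi^0_B$ to $B^+$.}
\end{gathered}
\end{equation}
Indeed, the edges of $B\setminus B^+$ can wire together only those vertices of $B^+$ that lie on $\gamma$, and on $L_\gamma$ all these vertices are wired.

Apply \eqref{eq:dom} to $B=[n,2n]\times[-3n,3n]$. By RSW, the rectangle $[4n/3,5n/3]\times[-2n-1,2n+1]$ is crossed vertically with $\phi^0_B$-probability at least $c$. Following such a crossing from the top until it hits $\gamma$ uses only edges of $B^+$. So, given $L_\gamma$, the path $\gamma$ is connected in $\sR$ to the top of $\sR$ with probability at least $c$. At most one crossing cluster touches the top, and therefore
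\begin{equation}\label{eq:number}
\sum_\gamma\phi[L_\gamma]\le1/c.
\end{equation}

\emph{Step 3: many attempts.}
Fix $\gamma$ and an integer $k$, and let $s:=\lfloor n/(10k+10)\rfloor$. For $1\le i\le k$, let $y_i$ be a highest vertex of $\gamma$ with abscissa in $I_i:=[n+10is,n+10is+s]$, and let $t_i$ be its height. The set $\sS_i:=I_i\times[t_i+1,t_i+s]$ lies above $\gamma$ and inside $\La_s(y_i)$. The boxes $B_i:=\La_{4s}(y_i)$ are disjoint and contained in $[n,2n]\times[-3n,3n]\subseteq\sA_n$.

Suppose that a configuration on $B_i$ satisfies \eqref{eq:trial} around $y_i$, with $\sS=\sS_i$. Its circuit meets $\gamma$. Stopping paths at their first visit to $\gamma$, we see that at least $c\,\vol(s)$ vertices of $\sS_i$ are joined to $\gamma$ by open edges of $B_i^+$. By Step 1 and \eqref{eq:dom}, this last event has probability at least $c$ given $L_\gamma$ and all edges not in $B_i^+$. So, given $L_\gamma$, it fails for every $i$ with probability at most $(1-c)^k$.

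Finally, $\vol(s)\gtrsim k^{-2}\vol(n)$. For $\lambda=c/k^2$ with $c$ small, \eqref{eq:number} and a union bound give $\phi[T_n^c]\lesssim(1-c)^k$. Take $k$ large.
\end{proof}

\section{Two-arm exponent}\label{sec:two}

From now on, Theorem~\ref{thm:four} is applied with $n$ in place of $N$. Thus $x_j$ is near $nz_j$.

\begin{proposition}\label{prop:two}
We have $\pi_2(n,N)\asymp K^{-1/2}$.
\end{proposition}

\begin{proof}
\emph{Lower bound.}
Take $z_1=-z_3=(1,0)$ and $z_2=-z_4=(K,0)$. Then $X=4K$, $Y=(K+1)^2$ and $Z=(K-1)^2$, so $Q\asymp K^{-1/4}$. The event $\{x_1\lra x_2,\ x_3\lras x_4\}$ requires arms from $x_1$ and $x_3$ to distance $n/4$, arms from $x_2$ and $x_4$ to distance $N/8$, and a primal and a dual arm across $\Ann(4n,N/4)$. By Theorem~\ref{thm:four}, \eqref{eq:2pt} and \eqref{eq:mix},
\[
K^{-1/4}\pi_1(N)^4\lesssim\pi_1(n)^2\pi_1(N)^2\pi_2(n,N).
\]
Proposition~\ref{prop:one} now gives $\pi_2(n,N)\gtrsim K^{-1/2}$.

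\emph{Upper bound.}
Let $E$ be the event defining $\pi_2(n/2,4N)$, and let $T:=T_n\cap T_n^*\cap T_N\cap T_N^*$, with $\eta$ and $\lambda$ as in Lemma~\ref{lem:volume}. The event $E$ implies two arms across $\Ann(9n,4N)$, and also two arms across $\Ann(n/2,N/4)$. By \eqref{eq:mix},
\[
\phi[E\setminus T]\lesssim\eta\,\pi_2(9n,4N)+\eta\,\pi_2(n/2,N/4)\lesssim\eta\,\phi[E].
\]
Fix $\eta$, and hence $\lambda$, so that $\phi[E\cap T]\ge\frac12\phi[E]$.

On $E\cap T$, at least $\lambda^4\vol(n)^2\vol(N)^2$ quadruples $(x_1,x_2,x_3,x_4)\in\sA_n\times\sA_N\times\sA_n^*\times\sA_N^*$ satisfy $x_1\lra x_2$ and $x_3\lras x_4$. For points $z_j$ in the corresponding rescaled annuli, $X\lesssim K$ and $Y\gtrsim K^2$, so $Q\lesssim K^{-1/4}$ by \eqref{eq:Qbounds}. Take expectations and use the averaged form of Theorem~\ref{thm:four} together with \eqref{eq:2pt}:
\[
\vol(n)^2\vol(N)^2\,\phi[E]\lesssim n^4N^4\,\pi_1(N)^4K^{-1/4}.
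\]
Hence $\pi_2(n,N)\asymp\phi[E]\lesssim K^{-1/4}\pi_1(n,N)^2\asymp K^{-1/2}$.
\end{proof}

\section{The influence exponent}\label{sec:Delta}

\begin{proposition}\label{prop:Delta}
We have $\Delta(n,N)\asymp K^{-1/2}$.
\end{proposition}

\subsection{Proof of the lower bound}\label{sec:Dlower}
Take $z_1=-z_2=(1,0)$ and $z_3=-z_4=(K,0)$. Then $Q=(K-\sqrt K)/\sqrt{K^2-1}$. Writing $L:=\{x_1\lra x_2\}$ and $L^*:=\{x_3\lras x_4\}$, Theorem~\ref{thm:four} gives
\begin{equation}\label{eq:covLL}
-\Cov(\one_L,\one_{L^*})\asymp K^{-1/2}\phi[L]\phi[L^*].
\end{equation}
These events are not local, so we split them before applying \eqref{eq:rate}.

Let $r_k:=2^{k+2}n$ for $0\le k\le J$, where $J$ is maximal with $r_J\le N/4$. Partition $L$ into $L_0,\dots,L_J$ according to the smallest $k<J$ for which the connection occurs in $\La_{r_k}$, with $k=J$ if there is none. Partition $L^*$ into $L_0^*,\dots,L_J^*$ according to the largest $l>0$ for which the connection occurs outside $\La_{r_l}$, with $l=0$ if there is none.

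On $L_k$ with $k\ge2$, the points $x_1$ and $x_2$ have arms to distance $n/4$, and two distinct clusters cross $\Ann(r_0,r_{k-1})$. On $L^*_l$ with $l\le J-2$, the points $x_3$ and $x_4$ have dual arms to distance $N/8$, and two distinct dual clusters cross from $\La_{r_{l+1}}$ to distance $r_J$. By \eqref{eq:mix}, \eqref{eq:2pt} and \eqref{eq:pi4},
\[
\phi[L_k]\lesssim2^{-ck}\,\frac{\Delta(r_k)}{\Delta(n)}\,\phi[L],\qquad
\phi[L_l^*]\lesssim2^{-c(J-l)}\,\frac{\Delta(N)}{\Delta(r_l)}\,\phi[L^*].
\]
These bounds are trivial for the remaining values of $k$ and $l$. Moreover, for all $k$ and $l$,
\[
-\Cov(\one_{L_k},\one_{L_l^*})\lesssim\frac{\Delta(r_l)}{\Delta(r_k)}\,\phi[L_k]\,\phi[L_l^*].
\]
For $k<l$ this is \eqref{eq:rate}. For $k\ge l$, the left side is at most $\phi[L_k]\phi[L_l^*]$, and $\Delta(r_l)\gtrsim\Delta(r_k)$. Summing over $k$ and $l$ gives $-\Cov(\one_L,\one_{L^*})\lesssim\Delta(n,N)\phi[L]\phi[L^*]$. With \eqref{eq:covLL}, this proves $\Delta(n,N)\gtrsim K^{-1/2}$.\qed

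\subsection{Proof of the upper bound}
The idea is as follows. Events that force a circuit have covariance at least of order $\Delta$. By Lemma~\ref{lem:volume}, a truncation of the number of connected pairs almost forces a circuit. By FKG, truncation can only reduce covariances.

Let $\eta>0$, to be fixed at the end, and take $\lambda$ from Lemma~\ref{lem:volume}. The constants below depend on neither $\eta$ nor $\lambda$.

\smallskip
\emph{Step 1: counting pairs.}
Define an increasing function $f$ and a decreasing function $g$ by
\[
f:=\frac{\#\{(x_1,x_2)\in\sA_n\times\sA_{9n}:x_1\lra x_2\}}{\lambda^2\vol(n)\vol(9n)},\qquad
g:=\frac{\#\{(x_3,x_4)\in\sA^*_N\times\sA^*_{9N}:x_3\lras x_4\}}{\lambda^2\vol(N)\vol(9N)}.
\]
For points $z_j$ in the corresponding rescaled annuli, $Z\lesssim K$ and $X,Y\gtrsim K^2$, so $1-Q\lesssim K^{-1/2}$ by \eqref{eq:Qbounds}. The averaged form of Theorem~\ref{thm:four} and \eqref{eq:2pt} give
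\begin{equation}\label{eq:fg}
-\Cov(f,g)\lesssim\lambda^{-4}K^{-1/2}.
\end{equation}

\emph{Step 2: truncation.}
Set $U:=(1-f)_+$, which is decreasing, and $V:=(1-g)_+$, which is increasing. Then $f+U=\max(f,1)$ is increasing and $g+V=\max(g,1)$ is decreasing. By FKG, $\Cov(U,g+V)\ge0$ and $\Cov(f+U,g)\le0$. Hence
\begin{equation}\label{eq:newman}
-\Cov(U,V)\le\Cov(U,g)\le-\Cov(f,g).
\end{equation}

Let $D$ be the event that no open path crosses $\Ann(n,27n)$. Equivalently, a dual circuit in this annulus surrounds $\La_n$. Let $O$ be the event that no dual path crosses $\Ann(N,27N)+(\frac12,\frac12)$. Equivalently, an open circuit in this annulus surrounds its hole.

If no open path crosses $\Ann(3n,9n)$, then $D$ occurs and $U=1$. If $D$ fails and $T_n\cap T_{9n}$ occurs, then $f\ge1$ and $U=0$. The same reasoning applies to $O$ and $V$. By RSW and Lemma~\ref{lem:volume},
\begin{equation}\label{eq:almost}
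\phi[U\one_D],\ \phi[V\one_O]\ge c\qquad\text{and}\qquad\phi[U\one_{D^c}],\ \phi[V\one_{O^c}]\le2\eta.
\end{equation}

\emph{Step 3: localisation.}
Let $\bar U$ be the conditional expectation of $U$ given the edges of $\La_{27n}$. Let $\bar V$ be that of $V$ given the edges of $\Ann(N,27N)$. By the comparison between boundary conditions, $\bar U$ is decreasing and $\bar V$ is increasing. The FKG inequality for the two conditional measures gives
\[
\Cov(U,V)\le\Cov(\bar U,V)\le\Cov(\bar U,\bar V).
\]
Set $U_0:=\bar U\one_D$ and $V_0:=\bar V\one_O$, which are again decreasing and increasing. By \eqref{eq:almost}, their means are at least $c$, and the nonnegative functions $\bar U-U_0$ and $\bar V-V_0$ have means at most $2\eta$. So \eqref{eq:rate} gives
\[
|\Cov(\bar U,\bar V)-\Cov(U_0,V_0)|\le|\Cov(\bar U-U_0,\bar V)|+|\Cov(U_0,\bar V-V_0)|\lesssim\eta\,\Delta(n,N).
\]
Together with \eqref{eq:fg} and \eqref{eq:newman}, this yields
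\begin{equation}\label{eq:U0V0}
-\Cov(U_0,V_0)\lesssim\lambda^{-4}K^{-1/2}+\eta\,\Delta(n,N).
\end{equation}

\emph{Step 4: circuits act as boundary conditions.}
Let $A$ be an increasing event depending on the edges of $\La_n$, with $\phi[A]<1$.

On $O$, condition on the outermost circuit $\Gamma$ realising $O$ and on the edges outside it. The law inside is $\phi^1_\Gamma$, which satisfies FKG and has $\phi^1_\Gamma[A]\ge\phi^1_{\La_{27N}}[A]$. Since $V_0$ vanishes off $O$,
\[
\Cov(\one_A,V_0)\ge\phi[V_0]\big(\phi^1_{\La_{27N}}[A]-\phi[A]\big).
\]

On $D$, condition on the innermost dual circuit realising $D$ and on the edges it encloses or crosses. These include all edges of $\La_n$. The remaining edges have the same law as if all the revealed edges were closed. So the conditional mean of $V_0$ is at most
\[
\phi[V_0\mid A^c]=\phi[V_0]-\frac{\Cov(\one_A,V_0)}{\phi[A^c]}\le\phi[V_0]-\Cov(\one_A,V_0).
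\]
By FKG, $U_0$ and $V_0$ are negatively correlated under this conditioning. Since $U_0$ vanishes off $D$,
\[
-\Cov(U_0,V_0)\ge\phi[U_0]\,\Cov(\one_A,V_0).
\]
Combining these bounds with \eqref{eq:U0V0} and $\phi[U_0],\phi[V_0]\ge c$, we obtain
\begin{equation}\label{eq:final}
\phi^1_{\La_{27N}}[A]-\phi[A]\lesssim\lambda^{-4}K^{-1/2}+\eta\,\Delta(n,N).
\end{equation}

\emph{Conclusion.}
By the comparison between boundary conditions, \eqref{eq:final} bounds $\phi^1_{\La_{28N}}[\mathcal H_{n-1}]-\phi[\mathcal H_{n-1}]$. The complement of $\mathcal H_{n-1}$ is an increasing event for $\omega^*$ in $\La_n+(\frac12,\frac12)$, and duality exchanges free and wired boundary conditions. So \eqref{eq:final} also bounds $\phi[\mathcal H_{n-1}]-\phi^0_{\La_{28N}}[\mathcal H_{n-1}]$. Adding the two bounds,
\[
\Delta(n,N)\le C\,\Delta(n-1,28N)\le C'\lambda^{-4}K^{-1/2}+C'\eta\,\Delta(n,N).
\]
The choice $\eta=1/(2C')$ gives $\Delta(n,N)\lesssim K^{-1/2}$. This completes the proof of Proposition~\ref{prop:Delta}, and with it the proof of Theorem~\ref{thm:main}.\qed

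\small
\begin{thebibliography}{99}

\bibitem{ADHLM26}
E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers and I.~Manolescu.
Conformal invariance of the planar four-state Potts model and its random-cluster representation.
arXiv:2610.08507, 2026.

\bibitem{BKW76}
R.~J. Baxter, S.~B. Kelland and F.~Y. Wu.
Equivalence of the Potts model or Whitney polynomial with an ice-type model.
\emph{J. Phys. A}, 9:397--406, 1976.

\bibitem{BD12}
V.~Beffara and H.~Duminil-Copin.
The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$.
\emph{Probab. Theory Related Fields}, 153:511--542, 2012.

\bibitem{CDH26}
H.-B. Chen, H.~Duminil-Copin, T.~He, F.~Jacopin, D.~Krachun, I.~Manolescu and J.~Xia.
Critical exponents for planar random-cluster model with cluster-weight $q=4$.
arXiv:2605.30030, 2026.

\bibitem{CX26}
H.-B. Chen and J.~Xia.
Multi-point functions of a full-plane two-state fuzzy $4$-Potts model.
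arXiv:2605.31374, 2026.

\bibitem{DKLM26}
H.~Duminil-Copin, K.~K. Kozlowski, P.~Lammers and I.~Manolescu.
Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$.
arXiv:2603.06268, 2026.

\bibitem{DM22}
H.~Duminil-Copin and I.~Manolescu.
Planar random-cluster model: scaling relations.
\emph{Forum Math. Pi}, 10:e23, 2022.

\bibitem{DMT21}
H.~Duminil-Copin, I.~Manolescu and V.~Tassion.
Planar random-cluster model: fractal properties of the critical phase.
\emph{Probab. Theory Related Fields}, 181:401--449, 2021.

\bibitem{DST17}
H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion.
Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$.
\emph{Comm. Math. Phys.}, 349:47--107, 2017.

\bibitem{GPS13}
C.~Garban, G.~Pete and O.~Schramm.
Pivotal, cluster, and interface measures for critical planar percolation.
\emph{J. Amer. Math. Soc.}, 26:939--1024, 2013.

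\bibitem{GMM26}
L.~Gassmann, I.~Manolescu and M.~Mohanarangan.
Generic arm separation for planar percolation models.
arXiv:2611.26458, 2026.

\bibitem{GP23}
A.~Glazman and R.~Peled.
On the transition between the disordered and antiferroelectric phases of the 6-vertex model.
\emph{Electron. J. Probab.}, 28, 2023.

\bibitem{Gri06}
G.~Grimmett.
\emph{The random-cluster model}.
Springer, 2006.

\bibitem{Jar03}
A.~A. J\'arai.
Incipient infinite percolation clusters in 2D.
\emph{Ann. Probab.}, 31:444--485, 2003.

\bibitem{Kes86}
H.~Kesten.
The incipient infinite cluster in two-dimensional percolation.
\emph{Probab. Theory Related Fields}, 73:369--394, 1986.

\bibitem{Lis21}
M.~Lis.
On delocalization in the six-vertex model.
\emph{Comm. Math. Phys.}, 383:1181--1205, 2021.

\bibitem{New80}
C.~M. Newman.
Normal fluctuations and the FKG inequalities.
\emph{Comm. Math. Phys.}, 74:119--128, 1980.

\bibitem{Nie82}
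B.~Nienhuis.
Exact critical point and critical exponents of $O(n)$ models in two dimensions.
\emph{Phys. Rev. Lett.}, 49:1062--1065, 1982.

\bibitem{Pei26}
Y.~R. Pei.
Mixing-rate and thermal exponents for planar random-cluster models.
arXiv:2612.12312, 2026.

\end{thebibliography}

\end{document}
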